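\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}

\begin{document}
\title{The homotopy classes of taut foliations on graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every closed non-geometric graph manifold, we determine which plane fields become homotopic to a taut foliation in a finite cover. If the manifold is nonpositively curved, Thurston's inequality for the Euler class is the only obstruction. In general there is exactly one more obstruction. It is a sharp inequality of Milnor--Wood type for the Hopf invariant, with constants computed from the gluing data. In particular, there are plane fields with trivial Euler class that are not homotopic to a taut foliation in any finite cover. The proof rests on a list of all homotopy classes of taut foliations on graph manifolds whose pieces are products over surfaces of positive genus. Each of these classes contains a smooth taut foliation.
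\end{abstract}

\maketitle

\section{Introduction}

Every cooriented plane field on a closed oriented $3$-manifold $Y$ is homotopic to a foliation, but only finitely many homotopy classes contain a taut foliation \cite{KM97}. The basic constraint is Thurston's inequality: the real Euler class of a taut foliation lies in the unit ball $\mathcal B_{\mathrm{Th}^*}(Y)$ of the dual Thurston norm \cite{Th86}. Thurston's conjectured converse, for even classes of norm one, was disproved by Gabai and Yazdi \cite{GY20,Yaz20}. Yazdi then asked whether the converse holds after passing to a finite cover, and Liu verified this for a family of hyperbolic manifolds \cite{Liu24}. Recently Xie proved that on a closed aspherical graph manifold, every rational point of $\mathcal B_{\mathrm{Th}^*}(Y)$ is virtually the Euler class of a taut foliation \cite{Xie}.

These results concern the Euler class, which is only part of the homotopy class of a plane field. Call two plane fields \emph{virtually homotopic} if their pullbacks to some finite cover are homotopic. The full existence problem asks which plane fields are virtually homotopic to a taut foliation. In particular, is Thurston's inequality the only obstruction that survives in all finite covers? We solve this problem for non-geometric graph manifolds. The answer depends on the geometry of the manifold.

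\begin{Thm}\label{Thm_NPC}
Let $Y$ be a closed non-geometric graph manifold with a Riemannian metric of nonpositive curvature. A plane field on $Y$ is virtually homotopic to a taut foliation if and only if its real Euler class lies in $\mathcal B_{\mathrm{Th}^*}(Y)$.
\end{Thm}

To state the general result, call a closed non-geometric graph manifold \emph{split} if each JSJ piece is a product $N_v=\Sigma_v\times\mathbb S^1$, with $\Sigma_v$ orientable of positive genus. Every closed non-geometric graph manifold has a split finite cover (see \cite[Lemma 2.1]{Xie}). Our problem is unchanged by passing to a finite cover, so it suffices to treat split manifolds.

Let $V$ be the vertex set of the JSJ graph of a split manifold $Y$. Put $\kappa_v=-\chi(\Sigma_v)$, and let $k_v\in\mathbb Q$ be the charge of $N_v$. For an oriented edge $e$ from $o(e)$ to $t(e)$, let $b_e\neq0$ be the intersection number of the two fibers on the corresponding torus. (Section \ref{Pre} gives the definitions.) Let $L$ be the symmetric matrix with
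\[
(Lp)_v=|k_v|\,p_v-\sum_{o(e)=v}\frac{p_{t(e)}}{|b_e|},
\]
and write $L_U$ for its principal submatrix on $U\subset V$. Set $V_\pm=\{v:\pm k_v>0\}$, and define
\[
h_\pm(Y)=
\begin{cases}
\langle\kappa|_{V_\pm},\,L_{V_\pm}^{-1}\,\kappa|_{V_\pm}\rangle&\text{if }L_{V_\pm}>0\text{ and }L_{V\setminus V_\pm}\geq0,\\
\infty&\text{otherwise.}
\end{cases}
\]
Here $>0$ and $\geq0$ mean positive definite and positive semidefinite. An empty matrix satisfies both conditions and contributes $0$.

A plane field $\xi$ on $Y$ with vanishing real Euler class has an invariant $h(\xi)\in\mathbb Q$. It is four times the Hopf invariant of the Gauss map of $\xi$, taken in a trivialization adapted to the Seifert fibrations (Definition \ref{Def_h}). Our main result is the following.

\begin{Thm}\label{Thm_main}
Let $Y$ be a split graph manifold, and let $\xi$ be a plane field on $Y$ with real Euler class $w$. Then $\xi$ is virtually homotopic to a taut foliation if and only if one of the following holds:
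\begin{itemize}
\item[(1)] $w\neq0$ and $w\in\mathcal B_{\mathrm{Th}^*}(Y)$;
\item[(2)] $w=0$ and $-h_-(Y)\leq h(\xi)\leq h_+(Y)$.
\end{itemize}
In both cases the foliation can be chosen to be $C^\infty$.
\end{Thm}

The inequality in (2) is a real restriction.

\begin{Cor}\label{Cor_example}
There are closed graph manifolds of arbitrarily large first Betti number that carry infinitely many homotopy classes of plane fields, all with trivial integral Euler class, none of which is virtually homotopic to a taut foliation.
\end{Cor}

Theorem \ref{Thm_main} follows from a classification that involves no covers. For each $a\in\mathbb Z^V$ with $a_v\equiv\kappa_v\bmod 2$, Section \ref{Invariant} defines a homotopy class $\xi_a$ of plane fields. It is represented by a plane field that is invariant under the circle action on each piece $N_v$ and has relative Euler number $a_v$ there.

\begin{Thm}\label{Thm_classification}
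Let $Y$ be a split graph manifold. The homotopy classes of plane fields on $Y$ that contain a taut foliation are exactly the classes $\xi_a$ with $|a_v|\leq\kappa_v$ for all $v$. Each of them contains a $C^\infty$ taut foliation.
\end{Thm}

Taking Euler classes recovers \cite[Theorem 5.2]{Xie}, where the foliations constructed are $C^{\infty,0}$. The idea of prescribing a relative Euler number on each piece by independent choices of signs comes from that paper.

Theorem \ref{Thm_classification} is a homotopical counterpart of Brittenham's theorem on vertical and horizontal laminations in Seifert manifolds \cite{Bri93}. The matrix $L$ is familiar from work of Neumann \cite{Neu01} and of Buyalo and Svetlov \cite{BS05} on surfaces and nonpositive curvature in graph manifolds. The quadratic form that we optimize also computes the volumes of Seifert representations. Derbez, Liu and Wang studied its growth in finite covers in that setting, and found examples of both finite and infinite normalized supremum \cite{DLW}.

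Our methods are confined to graph manifolds. They do not decide the problem, or Xie's Euler class conjecture \cite[Conjecture 1.2]{Xie}, for manifolds with a hyperbolic piece.

\subsection*{Outline of the proof}
Without changing the homotopy class of a taut foliation, we make every JSJ torus a leaf. On a piece $\Sigma\times\mathbb S^1$, the plane field then agrees with a circle-invariant one outside a ball, and the discrepancy is an integer $n\in\pi_3(\mathbb S^2)$. We cap off the piece to a closed product, which covers itself with every degree $m$. The pulled back foliations have discrepancy $mn$. A closed manifold carries only finitely many homotopy classes of tight contact structures, so $n=0$. This is the main step toward Theorem \ref{Thm_classification}.

The Hopf invariant of $\xi_a$ is a linking number of fibers. It equals $\langle a,A^{-1}a\rangle/4$, where $A$ is the charge matrix. We bound this quantity in all finite covers at once, by separating the pieces according to the sign of the charge. Conversely, suitable covers multiply each off-diagonal term of $A$ by any prescribed rational number in $[-1,1]$. This realizes every rational value between the bounds.

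\subsection*{Organization}
Section \ref{Pre} collects facts on plane fields, graph manifolds and foliations. Section \ref{Invariant} defines $\xi_a$ and computes its Hopf invariant. Section \ref{Products} proves Theorem \ref{Thm_classification}. Section \ref{Covers} determines the range of the Hopf invariant in finite covers, and Section \ref{Proofs} proves the remaining statements.

\subsection*{Convention}
All $3$-manifolds are oriented, and closed ones are connected. Plane fields and foliations are cooriented, and we identify a plane field with a nowhere vanishing $1$-form defining it. Foliations have smooth leaves and continuous tangent planes. A foliation is taut if every leaf meets a closed transversal. We write $\mathbb S^1=\mathbb R/\mathbb Z$, with coordinate $\theta$.

\section{Preliminaries}\label{Pre}

\subsection{Plane fields}
We recall some obstruction theory; see \cite[\S4]{Gom98}. Let $\alpha,\beta$ be plane fields on a compact connected $3$-manifold $M$ that agree on $\partial M$. The first obstruction to a homotopy rel boundary is a class in $H^2(M,\partial M;\mathbb Z)$. Twice this class is the difference of the relative Euler classes. If it vanishes, then $\alpha\simeq\beta\#n$, where $\beta\#n$ is $\beta$ modified in a ball by $n\in\pi_3(\mathbb S^2)=\mathbb Z$.

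If $M$ is closed, then $\beta\#n\simeq\beta$ if and only if $n$ is a multiple of the divisibility of $e(\beta)$ modulo torsion. This divisibility is $0$ when $e(\beta)$ is torsion. Under a cover $\pi$ of degree $m$, the field $\beta\#n$ pulls back to $(\pi^*\beta)\#mn$.

Suppose that $M$ is closed and that $e(\alpha)$ is torsion. An oriented trivialization $\sigma$ of $T^*M$ turns $\alpha$ into a map $M\to\mathbb S^2$ whose regular fibers are rationally null-homologous. The linking number of two of them is the \emph{Hopf invariant} $H_\sigma(\alpha)\in\mathbb Q$. It is a homotopy invariant, it is multiplied by the degree under finite covers, and $H_\sigma(\alpha\#n)=H_\sigma(\alpha)+n$.

\begin{Lem}\label{Lem_virtual}
Let $\alpha,\beta$ be plane fields on a closed $3$-manifold $M$ with the same real Euler class $w$.
\begin{itemize}
\item[(1)] If $w\neq0$, they are virtually homotopic.
\item[(2)] If $w=0$, then $H_\sigma(\alpha)-H_\sigma(\beta)$ is independent of $\sigma$. It vanishes if and only if they are virtually homotopic.
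\end{itemize}
\end{Lem}

\begin{proof}
The first obstruction is torsion, so it is the Bockstein of a class with finite cyclic coefficients. It therefore dies in a finite cover. After passing to that cover, we may assume $\alpha\simeq\beta\#n$. If $w=0$, then $H_\sigma(\alpha)-H_\sigma(\beta)=n$, and (2) follows.

If $w\neq0$, choose a connected embedded oriented surface $S$ with $m=\langle w,[S]\rangle>0$. Let $\pi$ be the $m$-fold cyclic cover dual to $S$. The surface $S$ lifts, so the divisibility of $e(\pi^*\beta)$ divides $m$. Hence $\pi^*\alpha\simeq(\pi^*\beta)\#mn\simeq\pi^*\beta$.
\end{proof}

\subsection{The charge matrix}
Let $Y$ be split. Orient $\Sigma_v$ and the fiber $l_v$ so that $N_v=\Sigma_v\times\mathbb S^1$ has the orientation of $Y$. The oriented edges $e$ with $o(e)=v$ correspond to the boundary tori $T_e$ of $N_v$. Let $m_e\subset T_e$ be the corresponding oriented boundary circle of $\Sigma_v\times\{0\}$. The fibers from the two sides form a basis of $H_1(T_e;\mathbb Q)$, so we can write
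\[
m_e=q_e\,l_v+b_e^{-1}\,l_{t(e)}.
\]
Here $b_e$ is the intersection number $l_{t(e)}\cdot l_v$ on $T_e\subset\partial N_v$, and it is unchanged when $e$ is reversed. The \emph{charge} of $N_v$ is $k_v=\sum_{o(e)=v}q_e$. It does not depend on the product structure. The \emph{charge matrix} is the symmetric matrix $A$ given by
\[
(Ap)_v=k_vp_v+\sum_{o(e)=v}\frac{p_{t(e)}}{b_e}.
\]
A \emph{vertical link of type $x\in\mathbb Q^V$} is a weighted union of fibers whose weights in $N_v$ add up to $x_v$.

\begin{Lem}\label{Lem_linking}
A vertical link of type $x$ is rationally null-homologous if and only if $x=Ap$ for some $p\in\mathbb Q^V$. In that case, its linking number with a disjoint rationally null-homologous vertical link of type $x'$ is $\langle x',p\rangle$.
\end{Lem}

\begin{proof}
Let $Z$ be a vertical link of type $Ap$. Define a rational class $\varphi$ on each JSJ torus by giving each fiber $l_v$ the value $p_v$. Then
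\[
\sum_{o(e)=v}\varphi(m_e)=(Ap)_v.
\]
In $N_v\setminus Z$, the sum of the circles $m_e$ is homologous to the sum of the meridians of the components of $Z$. So $\varphi$ extends over $N_v\setminus Z$, taking on each meridian the weight of its component. By Mayer--Vietoris it extends over $Y\setminus Z$. Thus $Z$ is rationally null-homologous, and $\varphi$ computes linking numbers with $Z$. This gives the formula.

Taking $Z$ empty shows that each $p\in\ker A$ is the vector of values of a class in $H^1(Y;\mathbb Q)$ on the fibers. So the type of a null-homologous vertical link is orthogonal to $\ker A$, and lies in the image of $A$.
\end{proof}

A finite cover $\pi\colon\tilde Y\to Y$ is again split, and we give its fibers the lifted orientations. Suppose that the piece $N_{\tilde v}$ covers $N_v$ with degree $f_{\tilde v}$ on fibers and degree $d_{\tilde v}$ on bases. Put $n_{\tilde v}=f_{\tilde v}d_{\tilde v}$, and let $n_{\tilde e}$ be the degree of $T_{\tilde e}\to T_e$.

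\begin{Lem}\label{Lem_cover}
We have
\[
\kappa_{\tilde v}=d_{\tilde v}\kappa_v,\qquad
f_{\tilde v}^2\,k_{\tilde v}=n_{\tilde v}k_v,\qquad
\frac{f_{o(\tilde e)}f_{t(\tilde e)}}{b_{\tilde e}}=\frac{n_{\tilde e}}{b_e}.
\]
\end{Lem}

\begin{proof}
The first formula is clear. The third holds because a cover of tori multiplies intersection numbers by its degree.

For the second, let $\varphi\in H^1(\partial N_v;\mathbb Q)$ take the value $1$ on $l_v$ and $0$ on the adjacent fibers. Then $\varphi(\partial\Sigma_v)=k_v$ and $\pi^*\varphi(\partial\Sigma_{\tilde v})=f_{\tilde v}k_{\tilde v}$. In $H_2(N_v,\partial N_v)$, the class $\pi_*[\Sigma_{\tilde v}]-d_{\tilde v}[\Sigma_v]$ is a combination of vertical annuli and tori, and $\varphi$ vanishes on their boundaries. So $f_{\tilde v}k_{\tilde v}=d_{\tilde v}k_v$.
\end{proof}

We will use the following covers. Fix $d\geq1$, and fix integers $0\leq r_e\leq d$ that are unchanged when $e$ is reversed. Since $\Sigma_v$ has positive genus, it has a connected $d$-fold cover in which every boundary circle has $d$ lifts. Take two copies $N_{(v,s)}$, $s=\pm1$, of the product of this cover with $\mathbb S^1$.

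For each JSJ torus, choose one of its two oriented edges $e$. Glue $r_e$ of the lifts of this torus in $N_{(o(e),s)}$ to lifts in $N_{(t(e),s)}$, and glue the other $d-r_e$ to lifts in $N_{(t(e),-s)}$. The result is a cover
\[
Y(d,r)\longrightarrow Y
\]
of degree $2d$. Either it is connected, or it has two components, each containing one piece over every vertex. It has
\[
\kappa_{(v,s)}=d\kappa_v,\qquad k_{(v,s)}=dk_v,\qquad b_{\tilde e}=b_e.
\]

\subsection{Foliations}
We quote two results. The first is due to Brittenham and Roberts \cite{BR99} and to Brittenham, Naimi and Roberts \cite[Proposition 2]{BNR97}. It is put in this form in the proof of \cite[Theorem 5.2]{Xie}.

\begin{Thm}\label{Thm_position}
Let $\mathcal F$ be a taut foliation of a split graph manifold. After blowing up finitely many leaves and isotoping, each JSJ torus is either a leaf, or is transverse to $\mathcal F$ with no Reeb annulus in the induced foliation.
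\end{Thm}

These operations preserve tautness and the homotopy class of the plane field.

\begin{Thm}\label{Thm_contact}
Let $X$ be a closed irreducible $3$-manifold.
\begin{itemize}
\item[(1)] Every Reebless foliation of $X$ is homotopic to a tight contact structure \cite{Bow16}.
\item[(2)] The Euler class $e$ of a tight contact structure satisfies $|\langle e,[S]\rangle|\leq-\chi(S)$ for each connected embedded oriented surface $S$ of positive genus \cite{Eli92}.
\item[(3)] Only finitely many homotopy classes of plane fields on $X$ contain a tight contact structure \cite{CGH09}.
\end{itemize}
\end{Thm}

\section{Invariant plane fields}\label{Invariant}

Let $Y$ be split. Give each JSJ torus $T$ a linear structure and a bicollar $T\times(-1,1)$ in which both fibrations are linear. We write $r$ for the collar coordinate. A $1$-form, or a trivialization of $T^*Y$, is \emph{invariant} if it is invariant under the circle action on each piece and under the translations of $T$ near each JSJ torus. We use the same word on a single product $\Sigma\times\mathbb S^1$. Invariance is preserved by passing to finite covers.

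Let $\alpha$ be a plane field on $N=\Sigma\times\mathbb S^1$ that is translation invariant along $\partial N$. Then $\ker\alpha$ has a translation invariant nonzero section over $\partial N$, unique up to homotopy. It defines a relative Euler class
\[
e(\alpha,\partial)\in H^2(N,\partial N;\mathbb Z).
\]
If $\alpha$ is invariant, this class is pulled back from $(\Sigma,\partial\Sigma)$, so it equals $a\cdot PD[l]$ for an integer $a$. We call $a$ the \emph{relative Euler number}. For example, $\pm d\theta$ has relative Euler number $\pm\chi(\Sigma)$.

\begin{Lem}\label{Lem_invariant}
For every $a\in\mathbb Z^V$ with $a_v\equiv\kappa_v\bmod2$, there is an invariant plane field on $Y$ with relative Euler numbers $a_v$. Its homotopy class $\xi_a$ depends only on $a$, and $e(\xi_a)=\sum_va_vPD[l_v]$.
\end{Lem}

\begin{proof}
Near a JSJ torus, an invariant plane field is a path in $\mathbb R^3\setminus\{0\}$. So it can be homotoped through invariant fields to equal $dr$ near each torus. This does not change the relative Euler numbers.

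On $N_v$ it is then a nowhere zero section of $T^*\Sigma_v\oplus\mathbb R$ with fixed boundary values. The homotopy classes of such sections form a torsor over $H^2(\Sigma_v,\partial\Sigma_v)=\mathbb Z$, and the generator changes $a_v$ by $2$. The example $d\theta$ determines the parity. The formula for $e(\xi_a)$ is the additivity of relative Euler classes.
\end{proof}

Call $Y$ \emph{even} if every $\kappa_v$ is even. Every finite cover of an even manifold is even, and the covers $Y(2,r)$ are always even.

An even manifold has an invariant trivialization. Choose a translation invariant one near the JSJ tori. On the boundary of $\Sigma_v$ it is homotopic to the frame given by the normal, tangent and fiber directions. The obstruction to extending it over $\Sigma_v$ is therefore $\chi(\Sigma_v)\bmod2\in\pi_1(SO(3))$, which vanishes.

\begin{Lem}\label{Lem_Hopf}
Let $Y$ be even, with an invariant trivialization $\sigma$. The real Euler class of $\xi_a$ vanishes if and only if $a=Ap$ for some $p\in\mathbb Q^V$. In that case
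\[
4H_\sigma(\xi_a)=\langle a,p\rangle=\langle p,Ap\rangle.
\]
\end{Lem}

\begin{proof}
The first statement follows from Lemmas \ref{Lem_linking} and \ref{Lem_invariant}.

We can represent $\xi_a$ by an invariant field whose Gauss map takes one fixed value near all JSJ tori. On $N_v$ this map factors through a map $\Sigma_v/\partial\Sigma_v\to\mathbb S^2$. The plane field is the pullback of $T\mathbb S^2$, so this map has degree $a_v/2$. The preimages of two other regular values are disjoint vertical links of type $a/2$. By Lemma \ref{Lem_linking}, their linking number is $\langle a/2,p/2\rangle$.
\end{proof}

In particular $H_\sigma(\xi_0)=0$. By Lemma \ref{Lem_virtual}(2), $H_\sigma$ is therefore the same for all invariant trivializations $\sigma$.

\begin{Def}\label{Def_h}
Let $\xi$ be a plane field with vanishing real Euler class on a split manifold $Y$. Choose an even finite cover $\pi\colon\tilde Y\to Y$ and an invariant trivialization $\sigma$ on it. Set
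\[
h(\xi)=\frac{4H_\sigma(\pi^*\xi)}{\deg\pi}.
\]
\end{Def}

Passing to a common cover shows that $h(\xi)$ is well defined. We have $h(\pi^*\xi)=\deg\pi\cdot h(\xi)$ for every finite cover, and $h(\xi\#n)=h(\xi)+4n$.

\section{Taut foliations on products and on split manifolds}\label{Products}

\subsection{Construction}
Let $P$ be a pair of pants, and let $\epsilon\in\{\pm1\}$. Mark at most one boundary torus $T$ of $P\times\mathbb S^1$, and give it a linear $1$-form $\omega_T$ with $\omega_T(\partial_\theta)=\epsilon$. Give each unmarked boundary torus an arbitrary coorientation.

Choose a closed invariant form $\omega=\epsilon\,d\theta+\eta$, with $\eta$ a closed form on $P$, that is linear near each boundary torus and equals $\omega_T$ near the marked one. This is possible because $H^1(P;\mathbb R)$ surjects onto the first cohomology of any one boundary circle.

Near an unmarked torus, let $r$ be a collar coordinate that vanishes on the torus and induces its coorientation. There we replace $\omega$ by
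\[
\varphi(r)\,\omega+\psi(r)\,dr.
\]
The function $\varphi\geq0$ vanishes only at $r=0$, where it is flat, and equals $1$ away from the torus. The function $\psi\geq0$ is a bump function equal to $1$ near $r=0$.

The resulting form is smooth, invariant, nowhere zero and integrable. We call it a \emph{block of sign $\epsilon$}. The unmarked tori are leaves. Every other leaf is transverse to the fibers, and so is noncompact, since it covers the complement in $P$ of the unmarked circles. The block is homotopic to $\epsilon\,d\theta$ through invariant forms, so its relative Euler number is $-\epsilon$. Two blocks glue smoothly along unmarked tori with matching coorientations.

\begin{Prop}\label{Prop_construction}
If $|a_v|\leq\kappa_v$ and $a_v\equiv\kappa_v\bmod2$ for all $v$, then $\xi_a$ contains a $C^\infty$ taut foliation.
\end{Prop}

\begin{proof}
Suppose that $\Sigma_v$ has genus $g\geq1$ and $c$ boundary circles. View it as a cyclic chain of $c$ pairs of pants, each containing one boundary circle, and $g-1$ twice-holed tori. Cut each twice-holed torus into two pairs of pants along two curves that together separate its holes. This is a decomposition into $\kappa_v$ pairs of pants. Coorient all the interior curves in the direction of the chain. Then each interior curve is crossed by a loop in $\Sigma_v$ that crosses interior curves only positively.

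Choose signs $\epsilon_P$ for the pairs of pants with $\sum_{P\subset\Sigma_v}\epsilon_P=-a_v$. Each JSJ torus $T$ lies between two pairs of pants $P$ and $P'$. The two fiber slopes on $T$ are distinct, so there is a linear form $\omega_T$ taking the values $\epsilon_P$ and $\epsilon_{P'}$ on the two fibers. Mark the JSJ tori with these forms, and put a block of sign $\epsilon_P$ on each $P\times\mathbb S^1$. The blocks form a smooth invariant foliation in the class $\xi_a$.

A leaf that is not a torus over an interior curve is transverse to a fiber, which is a closed transversal. For the torus over an interior curve, take a loop crossing that curve as above. Lift it horizontally near the interior curves. Elsewhere in $P$, lift it so that it winds sufficiently fast in the direction $\epsilon_P\partial_\theta$, adjusting the speed so that the lift closes up. This is a closed transversal, so the foliation is taut.
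\end{proof}

\subsection{Rigidity}

\begin{Prop}\label{Prop_rigidity}
Let $\Sigma$ be a compact connected oriented surface with nonempty boundary and $\kappa=-\chi(\Sigma)>0$. Let $\mathcal F$ be a foliation of $N=\Sigma\times\mathbb S^1$ that is tangent to $\partial N$ and has no compressible torus leaf. Then $T\mathcal F$ is homotopic rel $\partial N$ to an invariant plane field whose relative Euler number $a$ satisfies $|a|\leq\kappa$.
\end{Prop}

\begin{proof}
Let $S=\Sigma\cup\Sigma'$ be the double of $\Sigma$, and let $X=S\times\mathbb S^1$. Let $b\equiv\kappa\bmod 2$ with $|b|\leq\kappa$. Using a pants decomposition of $\Sigma'$ and blocks with no marked tori, we obtain an invariant foliation $\mathcal G_b$ of $\Sigma'\times\mathbb S^1$ with relative Euler number $b$. We choose the coorientations of its boundary leaves to match those of $\mathcal F$. Then $\mathcal F_b=\mathcal F\cup\mathcal G_b$ is a foliation of $X$.

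All torus leaves of $\mathcal F_b$ are incompressible. So $\mathcal F_b$ and its pullbacks to finite covers are Reebless, and Theorem \ref{Thm_contact} applies to them.

We first find the relative Euler class, as in \cite[Lemma 5.1]{Xie}. By Theorem \ref{Thm_contact}(2), $e(\mathcal F_b)$ vanishes on every vertical torus of $X$. The relative Euler class of $\mathcal G_b$ vanishes on vertical annuli. Doubling arcs of $\Sigma$, we see that $e(\mathcal F,\partial)$ vanishes on all vertical annuli and tori in $N$. The group $H^2(N,\partial N;\mathbb Z)\cong H_1(N)$ is torsion-free, so
\[
e(\mathcal F,\partial)=a\cdot PD[l]
\]
for an integer $a$. Comparison with any invariant field having the same boundary values shows that $a\equiv\kappa\bmod 2$. Theorem \ref{Thm_contact}(2), applied to $S\times\{0\}$, gives $|a+b|\leq2\kappa$. Taking $b=\pm\kappa$ gives $|a|\leq\kappa$.

Let $\beta$ be an invariant plane field on $N$ with the same boundary values as $T\mathcal F$ and with relative Euler number $a$. Twice the first obstruction to a homotopy from $T\mathcal F$ to $\beta$ is zero, so the obstruction itself is zero. Hence $T\mathcal F\simeq\beta\#n$ rel $\partial N$ for some integer $n$. It remains to show that $n=0$.

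Take $b=-a$, and let $\hat\beta$ be the plane field on $X$ formed by $\beta$ and $T\mathcal G_b$. Then
\[
e(\hat\beta)=0\qquad\text{and}\qquad T\mathcal F_b\simeq\hat\beta\#n.
\]
Write $\hat\beta=\eta+f\,d\theta$, with $\eta$ and $f$ defined on $S$. Consider the covering map $\pi_m\colon X\to X$ given by $\pi_m(x,\theta)=(x,m\theta)$. The form $\pi_m^*\hat\beta=\eta+mf\,d\theta$ is linearly homotopic to $\hat\beta$ through nowhere zero forms. Therefore
\[
T(\pi_m^*\mathcal F_b)\simeq\hat\beta\#mn\qquad\text{for all }m\geq1.
\]
Since $e(\hat\beta)=0$, the classes $\hat\beta\#j$, $j\in\mathbb Z$, are pairwise distinct. If $n\neq0$, then $X$ would carry tight contact structures in infinitely many homotopy classes. This contradicts Theorem \ref{Thm_contact}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_classification}]
Proposition \ref{Prop_construction} gives one inclusion. Conversely, let $\mathcal F=\ker\alpha$ be a taut foliation of $Y$, in the position given by Theorem \ref{Thm_position}. We spin it along each transverse JSJ torus $T$, as follows.

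The induced foliation of $T$ has no Reeb annulus, so it is transverse to the orbits of a smooth free circle action. Let $\partial_t$ generate this action, with $\alpha(\partial_t)>0$. After shrinking the bicollar, we may assume that $\alpha(\partial_t)\geq c>0$ on $T\times(-1,1)$.

Choose a smooth function $g$ on $(-1,0)\cup(0,1)$ that vanishes near $\pm1$ and has $g'\geq0$, such that $|g|\to\infty$ and $g'\to+\infty$ as $r\to0$. Pull $\mathcal F$ back by the diffeomorphism $(x,r)\mapsto(g(r)\cdot x,r)$ of the complement of $T$, and add $T$ as a leaf.

The pulled back form is a translate of $\alpha$ plus $g'(r)\alpha(\partial_t)\,dr$. After normalization it extends continuously over $T$ as $dr$, and it is positive on $\partial_t$ off $T$. So the linear homotopy from the new form to $\alpha$ never vanishes.

We obtain a foliation $\mathcal F'$, homotopic to $\mathcal F$ as a plane field, in which every JSJ torus is a leaf. Any other torus leaf of $\mathcal F'$ is isotopic to a leaf of the taut foliation $\mathcal F$, and is therefore incompressible. Now apply Proposition \ref{Prop_rigidity} to each piece. It shows that $T\mathcal F'$ is homotopic to an invariant plane field with $|a_v|\leq\kappa_v$ for all $v$.
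\end{proof}

\section{The Hopf invariant in finite covers}\label{Covers}

Let $Y$ be split. Let $\mathscr H(Y)\subset\mathbb Q$ be the set of all numbers $h(T\mathcal F)/\deg\pi$, where $\pi\colon\tilde Y\to Y$ is a finite cover and $\mathcal F$ is a taut foliation of $\tilde Y$ with vanishing real Euler class. In this section we prove
\begin{equation}\label{range}
\mathscr H(Y)=\{q\in\mathbb Q:-h_-(Y)\leq q\leq h_+(Y)\}.
\end{equation}
Reversing the orientation of $Y$ changes the signs of $h$ and of all charges, and so interchanges $h_+$ and $h_-$. It therefore suffices to consider $q\geq0$.

\subsection{The upper bound}

\begin{Prop}\label{Prop_upper}
Every element of $\mathscr H(Y)$ is at most $h_+(Y)$.
\end{Prop}

\begin{proof}
We may assume that $h_+(Y)<\infty$. Let $\mathcal F$ be a taut foliation with vanishing real Euler class on a cover $\tilde Y$ of degree $n$. Passing to a further cover, we may assume that $\tilde Y$ is even. Let $\tilde A$ be its charge matrix.

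By Theorem \ref{Thm_classification} and Lemma \ref{Lem_Hopf}, there are vectors $a$ and $\tilde p$ with
\[
a=\tilde A\tilde p,\qquad |a_{\tilde v}|\leq\kappa_{\tilde v},\qquad h(T\mathcal F)=\langle\tilde p,\tilde A\tilde p\rangle.
\]
Put $p_{\tilde v}=\tilde p_{\tilde v}/f_{\tilde v}$ and $x_{\tilde v}=f_{\tilde v}a_{\tilde v}$. By Lemma \ref{Lem_cover}, in these variables $\tilde A$ becomes the symmetric bilinear form
\[
Q(p,q)=\sum_{\tilde v}n_{\tilde v}k_v\,p_{\tilde v}q_{\tilde v}+\sum_{\tilde e}\frac{n_{\tilde e}}{b_e}\,p_{o(\tilde e)}q_{t(\tilde e)}.
\]
Here $v$ and $e$ are the images of $\tilde v$ and $\tilde e$. We have
\[
Q(p,\cdot)=\langle x,\cdot\rangle,\qquad |x_{\tilde v}|\leq n_{\tilde v}\kappa_v,\qquad h(T\mathcal F)=Q(p,p).
\]

Write $p=p'+p''$, with $p'$ supported over $V_+$ and $p''$ supported over $V\setminus V_+$. Since $\langle x,p'\rangle=Q(p',p')+Q(p',p'')$, we get
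\begin{equation}\label{split}
Q(p,p)=2\langle x,p'\rangle-Q(p',p')+Q(p'',p'').
\end{equation}
The terms joining $V_+$ to its complement have disappeared from the right side.

Define $y\in\mathbb R^V$ by
\[
y_v=\Big(\frac1n\sum_{\tilde v\mapsto v}n_{\tilde v}\,p_{\tilde v}^2\Big)^{1/2},
\]
and let $y'$ and $y''$ be its restrictions to $V_+$ and to $V\setminus V_+$. The degrees $n_{\tilde v}$ of the lifts of $v$ add up to $n$. The degrees $n_{\tilde e}$ of the lifts of $e$ starting at $\tilde v$ add up to $n_{\tilde v}$. So the Cauchy--Schwarz inequality gives
\[
\Big|\sum_{\tilde e\mapsto e}n_{\tilde e}\,p_{o(\tilde e)}p_{t(\tilde e)}\Big|\leq n\,y_{o(e)}y_{t(e)},
\qquad
\langle x,p'\rangle\leq n\langle\kappa|_{V_+},y'\rangle.
\]
Since $k_v>0$ on $V_+$ and $k_v\leq0$ elsewhere, it follows that
\[
Q(p',p')\geq n\langle y',L_{V_+}y'\rangle,\qquad
Q(p'',p'')\leq-n\langle y'',L_{V\setminus V_+}y''\rangle\leq0.
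\]
Substituting in \eqref{split}, and using that $L_{V_+}$ is positive definite, we find
\[
\frac{h(T\mathcal F)}{n}\leq2\langle\kappa|_{V_+},y'\rangle-\langle y',L_{V_+}y'\rangle\leq\langle\kappa|_{V_+},L_{V_+}^{-1}\kappa|_{V_+}\rangle.\qedhere
\]
\end{proof}

\subsection{Realization}
Let $\tau$ assign a number $\tau_e\in[-1,1]$ to each unoriented edge. Define a symmetric matrix $A_\tau$ by
\[
(A_\tau p)_v=k_vp_v-\sum_{o(e)=v}\frac{\tau_e}{|b_e|}\,p_{t(e)},
\]
and put $F(\tau,p)=\langle p,A_\tau p\rangle$.

\begin{Lem}\label{Lem_realize}
If $\tau$ and $p$ are rational and $|(A_\tau p)_v|\leq\kappa_v$ for all $v$, then $F(\tau,p)\in\mathscr H(Y)$.
\end{Lem}

\begin{proof}
Choose an even integer $d>0$ such that all the numbers $d\,(A_\tau p)_v$ are even integers and all the numbers
\[
r_e=\frac d2\big(1-\tau_e\operatorname{sign}b_e\big)
\]
are integers. On $Y(d,r)$, put $\tilde p_{(v,s)}=s\,p_v$ and $a=\tilde A\tilde p$. Then
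\[
a_{(v,s)}=s\Big(dk_vp_v+\sum_{o(e)=v}\frac{2r_e-d}{b_e}\,p_{t(e)}\Big)=s\,d\,(A_\tau p)_v.
\]
Thus $a_{(v,s)}$ is even and $|a_{(v,s)}|\leq\kappa_{(v,s)}$.

By Proposition \ref{Prop_construction}, $\xi_a$ contains a taut foliation on each component of $Y(d,r)$. By Lemma \ref{Lem_Hopf}, its real Euler class vanishes, and each piece over $v$ contributes $d\,p_v(A_\tau p)_v$ to $h$. Dividing by the degree of the component gives $F(\tau,p)$.
\end{proof}

Consider the open set of real parameters
\[
\mathcal U=\{(\tau,p):|\tau_e|<1\text{ for all }e,\ \ |(A_\tau p)_v|<\kappa_v\text{ for all }v\}.
\]

\begin{Lem}\label{Lem_interval}
Every rational number $q$ with $0<q<\sup_{\mathcal U}F$ lies in $\mathscr H(Y)$.
\end{Lem}

\begin{proof}
Choose a rational point $(\tau,p)\in\mathcal U$ with $F(\tau,p)>q$ and all $p_v\neq0$. There is a real $t_0\in(0,1)$ with $F(\tau,t_0p)=q$, and $(\tau,t_0p)\in\mathcal U$.

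Fix an edge $e$. For $t$ near $t_0$, the function $F(\tau,tp)$ is affine in $\tau_e$, with slope $-2t^2p_{o(e)}p_{t(e)}/|b_e|$. This slope is bounded away from zero. So for rational $t$ close to $t_0$, a small rational change of $\tau_e$ gives a rational point of $\mathcal U$ at which $F=q$. Now apply Lemma \ref{Lem_realize}.
\end{proof}

\begin{Prop}\label{Prop_lower}
Every rational number $q$ with $0\leq q\leq h_+(Y)$ lies in $\mathscr H(Y)$.
\end{Prop}

\begin{proof}
Taking $p=0$ in Lemma \ref{Lem_realize} gives $q=0$. Let $\tau^+$ equal $1$ on the edges with both ends in $V_+$, and $0$ on all other edges.

Suppose first that $h_+(Y)<\infty$. Let $p$ equal $L_{V_+}^{-1}\kappa|_{V_+}$ on $V_+$ and $0$ elsewhere. Then $A_{\tau^+}p$ equals $\kappa$ on $V_+$ and $0$ elsewhere, and $F(\tau^+,p)=h_+(Y)$. So $h_+(Y)\in\mathscr H(Y)$ by Lemma \ref{Lem_realize}. Shrinking $p$ slightly, and then perturbing $\tau^+$, shows that $\sup_{\mathcal U}F\geq h_+(Y)$. Lemma \ref{Lem_interval} gives the remaining values.

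Suppose now that $h_+(Y)=\infty$. We claim that the number of positive eigenvalues of $A_\tau$ is not constant in $\tau$. At $\tau=0$ this number is $|V_+|$. There are two cases.
\begin{itemize}
\item If $L_{V_+}$ is not positive definite, consider $A_{\tau^+}$. It is the direct sum of $L_{V_+}$ and a nonpositive diagonal matrix, so it has fewer than $|V_+|$ positive eigenvalues.
\item If $L_{V\setminus V_+}$ is not positive semidefinite, let $\tau$ equal $-1$ on the edges with both ends outside $V_+$, and $0$ on all other edges. Then $A_\tau$ is the direct sum of a positive diagonal matrix and $-L_{V\setminus V_+}$, so it has more than $|V_+|$ positive eigenvalues.
\end{itemize}
This proves the claim.

The ordered eigenvalues of $A_\tau$ are continuous in $\tau$. So every sufficiently small $\lambda>0$ is an eigenvalue of some $A_\tau$. Let $u$ be a corresponding unit eigenvector, and put $p=u/(2\lambda)$. Then
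\[
|(A_\tau p)_v|\leq\tfrac12<\kappa_v,\qquad F(\tau,p)=\frac1{4\lambda}.
\]
Perturbing $\tau$ into the open cube and letting $\lambda\to0$, we get $\sup_{\mathcal U}F=\infty$. Lemma \ref{Lem_interval} completes the proof.
\end{proof}

Propositions \ref{Prop_upper} and \ref{Prop_lower}, applied to both orientations of $Y$, prove \eqref{range}. All the foliations used for the realization come from Proposition \ref{Prop_construction}, and so are $C^\infty$.

\section{Proof of the main theorems}\label{Proofs}

\begin{proof}[Proof of Theorem \ref{Thm_main}]
Suppose that $w=0$. By Lemma \ref{Lem_virtual}(2), applied on a common even cover, $\xi$ is virtually homotopic to a taut foliation if and only if $h(\xi)\in\mathscr H(Y)$. So the assertion follows from \eqref{range}.

Suppose that $w\neq0$. If a pullback of $\xi$ is homotopic to a taut foliation, apply Thurston's inequality to the preimages of norm-minimizing surfaces in $Y$. This gives $w\in\mathcal B_{\mathrm{Th}^*}(Y)$.

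Conversely, let $w\in\mathcal B_{\mathrm{Th}^*}(Y)$. By \cite[Lemma 2.4]{Xie}, we can write $w=\sum_vx_vPD[l_v]$ with $x_v\in\mathbb Q$ and $|x_v|\leq\kappa_v$. Choose an even $d>0$ with $dx_v\in2\mathbb Z$ for all $v$. Let $\pi\colon\tilde Y\to Y$ be a component of $Y(d,r)$, where $r_e=d$ for all $e$. It has one piece over each vertex, and each fiber has $d$ lifts in that piece.

With $a=dx$, the class $\xi_a$ on $\tilde Y$ has real Euler class $\pi^*w\neq0$. It contains a $C^\infty$ taut foliation by Proposition \ref{Prop_construction}. By Lemma \ref{Lem_virtual}(1), it is virtually homotopic to $\pi^*\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_NPC}]
We may assume that $Y$ is split. By Theorem \ref{Thm_main}, it suffices to show that $h_+(Y)=h_-(Y)=\infty$.

A metric of nonpositive curvature gives a solution of the Buyalo--Kobel'skii--Neumann equation \cite[Theorem 3.1]{BS05}. In our notation, this is a pair $(\tau,p)$ with
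\[
A_\tau p=0,\qquad p_v>0\text{ for all }v,\qquad |\tau_e|<1\text{ for all }e.
\]
Geometrically, the $p_v$ are the lengths of the fibers and the $\tau_e$ are, up to sign, the cosines of the angles between them.

Fix an edge $e$, and let $\tau'$ be obtained from $\tau$ by subtracting a small $\delta>0$ from $\tau_e$. Then
\[
|(A_{\tau'}p)_v|\leq C\delta,\qquad F(\tau',p)=\frac{2\delta\,p_{o(e)}p_{t(e)}}{|b_e|},
\]
with $C>0$ independent of $\delta$. The point $(\tau',p/(2C\delta))$ lies in $\mathcal U$, and the value of $F$ there tends to $+\infty$ as $\delta\to0$. By Lemma \ref{Lem_interval} and Proposition \ref{Prop_upper}, $h_+(Y)=\infty$. Reversing the orientation gives $h_-(Y)=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_example}]
Take two copies of $\Sigma\times\mathbb S^1$, where $\Sigma$ has genus $g\geq1$ and one boundary circle. For an integer $k\geq0$, glue them so that
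\[
m_1=kl_1+l_2,\qquad m_2=kl_2+l_1.
\]
The result $Y_{g,k}$ is split, with $b_1(Y_{g,k})\geq4g$. Both charges equal $k$, the edge has $b_e=1$, and $\kappa_1=\kappa_2=2g-1$. For $k\geq2$, the matrix
\[
L=\begin{pmatrix}k&-1\\-1&k\end{pmatrix}
\]
is positive definite, and so
\[
h_-(Y_{g,k})=0,\qquad h_+(Y_{g,k})=\frac{2(2g-1)^2}{k-1}.
\]
Let $\xi$ be a plane field spanned by two vectors of a global framing. The fields $\xi\#n$ have trivial integral Euler class, and $h(\xi\#n)=h(\xi)+4n$. By Theorem \ref{Thm_main}, only finitely many of them are virtually homotopic to a taut foliation.
\end{proof}

\begin{Rem}
The manifolds $Y_{g,k}$ show three kinds of behavior. The set $\mathscr H(Y_{g,k})$ is all of $\mathbb Q$ for $k=0$, and is $\mathbb Q_{\geq0}$ for $k=1$. For $k\geq2$ it is the bounded set $\mathbb Q\cap[0,2(2g-1)^2/(k-1)]$.
\end{Rem}

\end{document}
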